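\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\TU}{T_{\mathfrak{U}}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\feq}{\mathrm{feq}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\anchor}{\mathord{\ooalign{\hfil$|$\hfil\cr\raisebox{-.7ex}{$\smile$}\cr}}}
\newcommand{\mind}[1]{\mathrel{\anchor^{M}_{#1}}}
\newcommand{\thind}[1]{\mathrel{\anchor^{\textnormal{\th}}_{#1}}}

\begin{document}

\title{A Short Proof that the Urysohn Sphere is Rosy}
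\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ealy and Goldbring that the Urysohn sphere is rosy with respect to finitary imaginaries. In place of Melleray's theorem on stabilizers of finite sets, we use the fact that two realizations of a $1$-type have a midpoint realizing that type. By a separate argument, we also show that the theorem holds for all imaginaries.
\end{abstract}
\maketitle

\section{Introduction}

A theory is rosy when thorn-independence has local character, and it then carries a well-behaved notion of independence even if it is not simple. Ealy and Goldbring \cite{EG} brought this notion to continuous logic. Their main result is that the theory of the Urysohn sphere, which is not simple, is rosy with respect to finitary imaginaries. The purpose of this paper is to prove their theorem directly from quantifier elimination.

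The difficulty lies in the imaginaries. Ealy and Goldbring first prove rosiness for real elements, and then transfer it to finitary imaginaries by weakly eliminating them. Weak elimination comes from a continuous form of a criterion of Lascar, together with a theorem that Melleray \cite[Section 5]{Mel} proved in answer to a question of Goldbring: the pointwise stabilizers of two finite sets generate a dense subgroup of the stabilizer of their intersection. Melleray's proof moves whole tuples. It builds a space of extensions by a given finite metric space, minimizes a sum of distances over an orbit closure, and removes degenerate triangles by a series of perturbations. Slutsky \cite{Slu} proved related theorems for other Urysohn spaces.

We move a single parameter instead. Since the realizations of a $1$-type have midpoints, they carry no nontrivial invariant equivalence relation. Applied to one point of a minimal set of parameters for an imaginary, this shows that the imaginary determines that set. The step requires one extension of a finite metric space by one point, and no approximation. Thorn-independence can then be computed for real and imaginary elements at once, so no transfer theorem is needed.

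Several ingredients have precedents. In classical logic, Conant \cite[Section 7]{Neo}, building on Casanovas and Wagner \cite{CW}, relates weak elimination of imaginaries in countable Urysohn spaces to equivalence relations in one variable, and our argument is a continuous relative of that approach. The links between weak elimination, stabilizers and primitivity are well known for permutation groups; see \cite[Section 3.4]{JJ}. Free amalgamation is used to verify the extension axiom in discrete Urysohn spaces in \cite{Rem}. The description of thorn-independence for real sets, and the way local character and superrosiness follow from it, are taken from \cite{EG}.

The paper is organized as follows. Section 2 contains conventions and the standard amalgamation lemma. In Section 3 we weakly eliminate finitary imaginaries, and in Section 4 we deduce the theorem of Ealy and Goldbring (Theorem \ref{T:main}). Section 5 is not needed for that theorem. There we weakly eliminate all imaginaries and conclude that the Urysohn sphere is rosy without restriction, which as far as we know is new. Familiarity with basic continuous logic, as in \cite{BBHU}, is assumed.

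\section{Preliminaries}

Let $\TU$ be the theory of the Urysohn sphere, the universal ultrahomogeneous Polish metric space of diameter $1$, in the language containing only the metric. Let $\UU$ be a monster model, large enough that algebraic closures of small sets are small. We write $AB$ for $A\cup B$, and we put $d(a,\emptyset)=1$. The following is all that we quote about $\TU$.

\begin{fact}[Henson; see \cite{Usv} and {\cite[Section 3]{CT}}]\label{F:qe}
$\TU$ has quantifier elimination. Every isometry between small subsets of $\UU$ extends to an automorphism. If $B\subseteq\UU$ is small and $Y\supseteq B$ is a small pseudometric extension of diameter at most $1$, then there is a distance-preserving map $Y\to\UU$ fixing $B$.
\end{fact}

An \emph{imaginary} is the canonical parameter $e=\pi(a)$ of a definable predicate $\varphi(x,a)$, where $x$ is a finite tuple of variables and $a$ is a countable tuple from $\UU$; see \cite[Section 5]{BU}. The projection $\pi$ is definable, hence uniformly continuous, and an automorphism fixes $e$ exactly when it preserves $\varphi(x,a)$. The imaginary is \emph{finitary} if $a$ is finite. Adding all imaginary sorts to $\UU$ gives $\UU^{\eq}$, and adding the finitary ones gives $\UU^{\feq}$. Elements of $\UU$ itself are called \emph{real}. Until Section 5 we work in $\UU^{\feq}$.

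Recall that $e\in\dcl(X)$ if and only if $\Aut(\UU/X)$ fixes $e$, and that $e\in\acl(X)$ if and only if the orbit of $e$ under this group is compact, or equivalently small. Also $\acl(\acl(X))=\acl(X)$, and $\acl(X)$ is metrically closed in each sort. See \cite[Section 10]{BBHU} and \cite[Fact 4.1]{CH}.

\begin{df}[\cite{Adler}, \cite{EG}]
Let $A,B,C$ be small sets.
\begin{enumerate}
\item $A\mind{C}B$ means that $\acl(AC')\cap\acl(BC')=\acl(C')$ whenever $C\subseteq C'\subseteq\acl(BC)$.
\item $A\thind{C}B$ means that for every small $B'\supseteq B$ there is $A'\equiv_{BC}A$ with $A'\mind{C}B'$.
\end{enumerate}
\emph{Local character} says that for every $A$ there is a cardinal $\kappa$ such that every $B$ has a subset $C$ with $|C|<\kappa$ and $A\thind{C}B$. The theory is \textbf{rosy with respect to finitary imaginaries} if this holds in $\UU^{\feq}$, and \textbf{rosy} if it holds in $\UU^{\eq}$.
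\end{df}

\begin{lemma}\label{L:amalgam}
For small $A,B,C\subseteq\UU$, there is $\sigma\in\Aut(\UU/C)$ such that $d(\sigma a,b)\geq d(a,C)$ for all $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
We may assume $C\subseteq A\cap B$. Glue a copy of $A$ to $B$ along $C$, with the shortest-path pseudometric truncated at $1$. The distance from the copy of $a$ to $b$ is then
\[
\min\Bigl\{1,\ \inf_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)\Bigr\}\geq d(a,C).
\]
By Fact \ref{F:qe}, this space can be realized in $\UU$ over $B$, and the isometry from $A$ to its copy extends to an automorphism.
\end{proof}

\begin{cor}[Henson]\label{C:acl}
For small $C\subseteq\UU$, we have $\acl(C)\cap\UU=\overline{C}$.
\end{cor}

\begin{proof}
Clearly $\overline C\subseteq\acl(C)$. If $d(a,C)>0$, repeated use of the lemma gives infinitely many conjugates of $a$ over $C$ at mutual distances at least $d(a,C)$. The orbit of $a$ is therefore not compact.
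\end{proof}

\section{Weak Elimination of Finitary Imaginaries}

In this section, we show that every finitary imaginary is definable over a finite real set that is algebraic over it. The geometry is contained in the following lemma.

\begin{lemma}\label{L:primitive}
Let $C\subseteq\UU$ be finite and let $P\subseteq\UU$ be an orbit of $\Aut(\UU/C)$. Every $\Aut(\UU/C)$-invariant equivalence relation on $P$ is either equality or $P\times P$.
\end{lemma}

\begin{proof}
For $c\in C$, let $r_c$ be the common distance from the points of $P$ to $c$. By Fact \ref{F:qe}, $P$ consists of all points at these distances from $C$, and two pairs from $P$ at the same distance are conjugate over $C$.

\medskip
\noindent\textbf{Claim:} If $u,v\in P$ and $\frac12d(u,v)\leq t\leq\diam(P)$, then some $z\in P$ is at distance $t$ from both $u$ and $v$.

\medskip
Adjoin a point $z$ to $C\cup\{u,v\}$, with $d(z,u)=d(z,v)=t$ and $d(z,c)=r_c$. A triangle $\{z,c,c'\}$ is a copy of $\{u,c,c'\}$. The triangle $\{z,u,v\}$ has sides $t,t,d(u,v)$, and $d(u,v)\leq2t$. The triangles $\{z,u,c\}$ and $\{z,v,c\}$ have sides $r_c,r_c,t$, and $t\leq\diam(P)\leq2r_c$. So the triangle inequality holds, and Fact \ref{F:qe} gives the claim.

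Suppose now that two points of $P$ at distance $t>0$ are equivalent. By invariance, so are any two at distance $t$, and by the claim, so are any two at distance at most $t$. The claim also shows that any $u,v\in P$ have a midpoint in $P$. Repeated bisection joins $u$ to $v$ by a finite chain in $P$ with steps of length at most $t$, so $u$ and $v$ are equivalent.
\end{proof}

\begin{prop}\label{P:wefi}
For every finitary imaginary $e$, there is a finite $S\subseteq\UU$ with $e\in\dcl(S)$ and $S\subseteq\acl(e)$.
\end{prop}

\begin{proof}
Choose a finite $S\subseteq\UU$ that is minimal subject to $e\in\dcl(S)$. Fix $a\in S$ and put $C:=S\setminus\{a\}$. Since $e\in\dcl(Ca)$, the rule
\[
\sigma a\mapsto\sigma e\qquad(\sigma\in\Aut(\UU/C))
\]
is a well-defined equivariant map on the orbit of $a$ over $C$. By minimality it is not constant. Lemma \ref{L:primitive}, applied to the partition into fibers, shows that it is injective. Hence $a\in\dcl(Ce)$.

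Let $\tau\in\Aut(\UU/e)$. Then $e\in\dcl(\tau S)$, so $a\in\dcl(C\cup\tau S)$. By Corollary \ref{C:acl}, $a$ lies in the finite set $C\cup\tau S$, and therefore in $\tau S$. As $a\in S$ was arbitrary, $S\subseteq\tau S$, and so $S=\tau S$. Thus $\Aut(\UU/e)$ permutes the finite set $S$, which gives $S\subseteq\acl(e)$.
\end{proof}

\section{Thorn-Forking in the Urysohn Sphere}

We can now compute thorn-independence. For a small set $X$ of imaginaries, define its \textbf{support} to be the closed set
\[
\supp(X):=\acl(X)\cap\UU.
\]
By Corollary \ref{C:acl}, $\supp(e)$ is the set $S$ of Proposition \ref{P:wefi}. Hence, for every $e$,
\begin{equation}\label{E:support}
\supp(e)\text{ is separable and }e\in\dcl(\supp(e)).
\end{equation}

\begin{lemma}\label{L:support}
For small $X$, we have $X\subseteq\dcl(\supp(X))$, and $\supp(X)$ is the closure of $\bigcup_{e\in X}\supp(e)$. In particular, $\supp(XY)=\supp(X)\cup\supp(Y)$.
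\end{lemma}

\begin{proof}
Let $S:=\bigcup_{e\in X}\supp(e)$. Then $S\subseteq\acl(X)$, and $X\subseteq\dcl(S)$ by \eqref{E:support}. So $\acl(X)=\acl(S)$, whose real part is $\overline S$ by Corollary \ref{C:acl}.
\end{proof}

\begin{prop}\label{P:thorn}
For small sets $A,B,C$ of imaginaries, the following are equivalent:
\begin{enumerate}
\item $A\thind{C}B$;
\item $A\mind{C}B$;
\item $\supp(A)\cap\supp(B)\subseteq\supp(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(1)\Rightarrow(2)$, take $B'=B$ and use invariance. For $(2)\Rightarrow(3)$, take $C'=C$.

$(3)\Rightarrow(2)$: Let $C'\supseteq C$ and $e\in\acl(AC')\cap\acl(BC')$. By Lemma \ref{L:support},
\[
\supp(e)\subseteq\bigl(\supp(A)\cap\supp(B)\bigr)\cup\supp(C')=\supp(C'),
\]
so $e\in\acl(C')$ by \eqref{E:support}.

$(3)\Rightarrow(1)$: Let $B'\supseteq B$ and put $D:=\supp(B)\cup\supp(C)$. Lemma \ref{L:amalgam} gives $\sigma\in\Aut(\UU/D)$ with $d(\sigma a,b)\geq d(a,D)$ for all $a\in\supp(A)$ and $b\in\supp(B')$. By Lemma \ref{L:support}, $\sigma$ fixes $BC$ pointwise. Suppose $a\in\supp(A)$ and $\sigma a\in\supp(B')$. Then $a$ lies in the closed set $D$, so $\sigma a=a$, and $a\in\supp(C)$ by (3). Thus $\supp(\sigma A)\cap\supp(B')\subseteq\supp(C)$, and the previous implication gives $\sigma A\mind{C}B'$.
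\end{proof}

\begin{thm}[Ealy and Goldbring]\label{T:main}
$\TU$ is rosy with respect to finitary imaginaries.
\end{thm}

\begin{proof}
Let $A$ and $B$ be small. By \eqref{E:support} and Lemma \ref{L:support}, $\supp(A)$ has a dense subset of size at most $|A|+\aleph_0$, and hence so does $\supp(A)\cap\supp(B)$. Each point of this dense set lies in the support of a countable subset of $B$, again by Lemma \ref{L:support}. Let $C$ be the union of these countable sets. Then $|C|\leq|A|+\aleph_0$, and the closed set $\supp(C)$ contains $\supp(A)\cap\supp(B)$. By Proposition \ref{P:thorn}, $A\thind{C}B$.
\end{proof}

The same proofs, read for real sets only, show that $\TU$ is real rosy. We also recover the superrosiness proved in \cite{EG}.

\begin{cor}\label{C:super}
For every finite tuple $a$ of imaginaries, small set $B$ and $\epsilon>0$, there are a tuple $c$ of the same sorts and a finite $B_0\subseteq B$ with $d(a,c)<\epsilon$ and $c\thind{B_0}B$.
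\end{cor}

\begin{proof}
Write $a=\pi(a')$ with $a'$ a finite real tuple. Move each coordinate of $a'$ lying in $\supp(B)$ to a nearby point of $\bigcup_{b\in B}\supp(b)$, and leave the others alone. Call the result $c'$ and put $c:=\pi(c')$. If the moves are small enough, then $d(a,c)<\epsilon$. Some finite $B_0\subseteq B$ has all the chosen points in its support. Since $\supp(c)$ consists of coordinates of $c'$, we get $\supp(c)\cap\supp(B)\subseteq\supp(B_0)$.
\end{proof}

\begin{rmk}
Ealy and Goldbring also show that any real rosy theory with weak elimination of finitary imaginaries is rosy with respect to them. We did not need this, but their argument is quickly stated in terms of supports (compare \cite{Rem}). In such a theory, $X\subseteq\dcl(\supp(X))$, and $\supp(XY)$ is the real algebraic closure of $\supp(X)\cup\supp(Y)$. Testing each imaginary by its support, as in $(3)\Rightarrow(2)$ above, shows that $\supp(A)\mind{\supp(C)}\supp(B)$ in the real sort implies $A\mind{C}B$. The same implication holds for thorn-independence, because an automorphism fixing $\supp(B)\cup\supp(C)$ fixes $BC$. Now real rosiness gives $D\subseteq\supp(B)$, of size bounded in terms of $A$, with $\supp(A)\thind{D}\supp(B)$. Choose $C\subseteq B$ with $|C|\leq|D|+\aleph_0$ and $D\subseteq\supp(C)$. By base monotonicity we may replace $D$ by $\supp(C)$, and so $A\thind{C}B$.
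\end{rmk}

\section{Arbitrary Imaginaries}

In this section, we work in $\UU^{\eq}$ and prove \eqref{E:support} for every imaginary. A minimal set of parameters is no longer available for free, so we argue differently. The statement is a nonlinear analog of the intersection theorem of Aliaga and Perneck\'a for Lipschitz-free spaces \cite{AP}, which suggested it. The device of averaging metrics to avoid degenerate triangles comes from \cite{Mel}.

Let $e$ be the canonical parameter of a predicate $\varphi(x_1,\dots,x_n)$ definable over a real set $A=\{a_1,a_2,\dots\}$. Let $K$ be the convex set of pseudometrics on $\UU\sqcup\{x_1,\dots,x_n\}$ that extend $d$ and are bounded by $1$. By Fact \ref{F:qe}, these are the global $n$-types, so $\varphi$ is an $\Aut(\UU/e)$-invariant function on $K$. By quantifier elimination, it is a uniform limit of continuous functions of finitely many of the distances $p(x_i,x_j)$ and $p(x_i,a_k)$.

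For any $X\subseteq\UU$, small or not, say that $p,q\in K$ \textbf{agree on $X$} if they have the same restriction to $X\cup\{x_1,\dots,x_n\}$. Say that $X$ \textbf{determines $\varphi$} if $\varphi(p)=\varphi(q)$ whenever $p$ and $q$ agree on $X$. For $u\in\UU$, put
\[
\rho(u):=\sup\{d(u,X)\mid X\text{ determines }\varphi\},
\qquad Z:=\{u\mid\rho(u)=0\}.
\]
The function $\rho:\UU\to[0,1]$ is $1$-Lipschitz and $\Aut(\UU/e)$-invariant. Since $A$ determines $\varphi$, we have $Z\subseteq\overline A$. So $Z$ is small and invariant, whence $Z\subseteq\supp(e)$.

\begin{lemma}\label{L:local}
Suppose that $p,q\in K$ agree on $\emptyset$ and that, for some constant $L$, we have $|p(x_i,u)-q(x_i,u)|\leq L\rho(u)$ for all $i$ and $u$. Then $\varphi(p)=\varphi(q)$.
\end{lemma}

\begin{proof}
Let $o\in K$ put each $x_i$ at distance $\frac23$ from every other point. By continuity, it suffices to treat $(1-\delta)p+\delta o$ and $(1-\delta)q+\delta o$ for each $\delta\in(0,1)$. So assume that $p$ and $q$ lie in the convex set $(1-\delta)K+\delta o$. Cutting the segment from $p$ to $q$ into many equal pieces, we may also assume $L=\delta/6$. The choice of $o$ gives the following for $p$, and likewise for $q$:
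\begin{enumerate}
\item[(a)] each function $p(x_i,\cdot)$ is $(1-\delta)$-Lipschitz on $\UU$;
\item[(b)] the inequalities $d(u,v)\leq p(x_i,u)+p(x_i,v)$, and the triangle inequalities for $\{x_i,x_j,u\}$ with $i\neq j$, hold with a margin of at least $\delta/3$.
\end{enumerate}

Put $p_0:=p$. Keeping all other distances fixed, define
\[
p_k(x_i,u):=\min\{p_{k-1}(x_i,u),\ q(x_i,a_k)+d(a_k,u)\}.
\]
Each $p_k(x_i,\cdot)$ is $1$-Lipschitz, and $\min(p,q)\leq p_k\leq p$. In particular, $p_k$ is within $\delta/6$ of $p$. Each inequality in (b) has at most two altered terms, so $p_k\in K$.

If $p_k(x_i,u)\neq p_{k-1}(x_i,u)$, then (a) gives
\[
q(x_i,a_k)+d(a_k,u)<p(x_i,u)\leq p(x_i,a_k)+(1-\delta)d(a_k,u),
\]
and hence $d(a_k,u)<\rho(a_k)/6$. So $p_k$ and $p_{k-1}$ agree outside the open ball of radius $\rho(a_k)/6$ about $a_k$. By the definition of $\rho$, some set determining $\varphi$ misses this (possibly empty) ball. Thus $\varphi(p_k)=\varphi(p)$ for all $k$.

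Exchanging $p$ and $q$ gives $q_k\in K$ with $\varphi(q_k)=\varphi(q)$. On $\{a_1,\dots,a_k\}$, both $p_k$ and $q_k$ coincide with $\min(p,q)$. Therefore $\varphi(p_k)-\varphi(q_k)\to0$, and $\varphi(p)=\varphi(q)$.
\end{proof}

\begin{lemma}\label{L:complete}
For all $u\in\UU$, we have $d(u,Z)\leq2\rho(u)$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, the set $Z_\epsilon:=\{v\mid\rho(v)\leq\epsilon\}$ determines $\varphi$, by Lemma \ref{L:local} with $L=1/\epsilon$. Hence $d(v,Z_\epsilon)\leq\rho(v)$ for all $v$ and $\epsilon$. We may assume $\rho(u)<1$; fix $r$ with $\rho(u)<r<1$. Starting from $u_0:=u$, we can then choose points $u_k$ with $\rho(u_k)<2^{-k}r$ and $d(u_k,u_{k+1})<2^{-k}r$. They converge to a point of $Z$ within $2r$ of $u$. Now let $r$ decrease to $\rho(u)$.
\end{proof}

\begin{thm}\label{T:wei}
Every $e\in\UU^{\eq}$ satisfies \eqref{E:support}. Consequently, there is a countable real tuple $c$ from $\acl(e)$ with $e\in\dcl(c)$.
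\end{thm}

\begin{proof}
By Corollary \ref{C:acl}, $\supp(e)\subseteq\overline A$, so $\supp(e)$ is separable. Let $\sigma\in\Aut(\UU/Z)$ and $b\in\UU^n$. The global types $p$ of $b$ and $q$ of $\sigma b$ agree on $Z$, so Lemma \ref{L:complete} gives
\[
|p(x_i,u)-q(x_i,u)|\leq2d(u,Z)\leq4\rho(u).
\]
By Lemma \ref{L:local}, $\varphi(b)=\varphi(\sigma b)$. Thus $\sigma$ fixes $e$, and $e\in\dcl(Z)\subseteq\dcl(\supp(e))$. For $c$, take a countable dense subset of $Z$.
\end{proof}

\begin{cor}
$\TU$ is rosy. Moreover, Proposition \ref{P:thorn} and Corollary \ref{C:super} hold in $\UU^{\eq}$.
\end{cor}

\begin{proof}
The proofs of Lemma \ref{L:support}, Proposition \ref{P:thorn} and Theorem \ref{T:main} use finitariness only through \eqref{E:support}. In Corollary \ref{C:super}, the tuple $a'$ may now be countable. First replace all but finitely many of its coordinates by one fixed point, which moves $\pi(a')$ as little as we like, and then argue as before.
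\end{proof}

\end{document}
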